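\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Syzygies of generic lines in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y\subset\PP^3$ be the union of $s$ generic lines. We prove that, for
every $s$, the scheme $Y$ imposes the expected number of conditions on the
sections of every twist of the tangent bundle. Together with the theorem of
Hartshorne and Hirschowitz on the Hilbert function and the theorem of Id\`a
on the generators, this determines the minimal free resolution of the ideal
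of $Y$. It is the expected one if and only if $s\neq4$.
\end{abstract}

\maketitle

\section{Introduction}

The Hilbert function of a projective scheme determines only alternating sums
of its graded Betti numbers. For a generic configuration one hopes that
nothing cancels in these sums, and the minimal free resolution is then called
the \emph{expected} one. For generic points this is Lorenzini's Minimal
Resolution Conjecture \cite{Lo}. It holds in $\PP^3$ \cite{BG} and for
sufficiently many points in any $\PP^n$ \cite{HS}, but it is false in general
\cite{EPSW}.

The next case is the union $Y\subset\PP^3$ of $s$ generic lines. Let
$I\subset R=k[x_0,\dots,x_3]$ be its ideal, and write $x^+=\max\{x,0\}$ and
$x^-=\max\{-x,0\}$. Hartshorne and Hirschowitz \cite{HH} proved that
\[\dim I_d=\left(\binom{d+3}{3}-s(d+1)\right)^+ ,\]
and Id\`a \cite{Ida} proved that $I$ has the expected generators when
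$s\neq4$. Id\`a's theorem is sometimes summarized as a computation of the
resolution (see \cite[\S3]{La}), and it does give the resolution when the
generators of least degree have no linear relations. In general, however,
the Hilbert function and the generators leave one number undetermined.

\begin{quote}{\bf Question:} {\em can the modules of first and second syzygies
of $I$ have minimal generators of the same degree?}\end{quote}

We show that they cannot. Let $\alpha$ be the least positive integer with
$\binom{\alpha+3}{3}>s(\alpha+1)$, and set
\begin{align*}
\gamma_0&=\tbinom{\alpha+3}{3}-s(\alpha+1),&
\gamma_1&=\tfrac12\alpha(\alpha+2)(\alpha+3)-s(3\alpha+2),\\
\gamma_3&=s\alpha-\tbinom{\alpha+2}{3},&
\gamma_2&=\tfrac12\alpha(\alpha+1)(\alpha+3)-s(3\alpha+1).
\end{align*}
For all $s\ne4$ the minimal free resolution is then (Theorem
\ref{resolution})
\begin{equation}\label{res}
0\to
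\begin{matrix}R(-\alpha-2)^{\gamma_2^+}\\ \oplus\\
R(-\alpha-3)^{\gamma_3}\end{matrix}
\to
\begin{matrix}R(-\alpha-1)^{\gamma_1^+}\\ \oplus\\
R(-\alpha-2)^{\gamma_2^-}\end{matrix}
\to
\begin{matrix}R(-\alpha)^{\gamma_0}\\ \oplus\\
R(-\alpha-1)^{\gamma_1^-}\end{matrix}
\to I\to0 .
\end{equation}

The new ingredient is Theorem \ref{main}: if $T$ is the tangent bundle of
$\PP^3$, then $H^0(T(d))\to H^0(T(d)|_Y)$ has maximal rank for all $d$ and
$s$. We know of no earlier proof of this statement. Its analogue for points
is proved in \cite{La}, and related maximal rank problems for rank two
bundles are treated in \cite{Ra}. For recent work on the coordinate ring and
on the Hartshorne--Rao module of generic lines, see \cite{Ri} and
\cite{MNPT}.

From \cite{HH} we take two ideas: induction by means of a smooth quadric, and
collisions of lines that move conditions between trace and residual. Our
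rescalings are a form of the differential Horace method \cite{HS,AH}. We use
these tools after degenerating $\PP^3$ to the cone over the quadric. There
every condition becomes a modification of a vector bundle on $\PP^1$, and the
problem for $T$ breaks into problems of rank one. These do not have the same
critical number of lines. We correct the discrepancy by first using about one
ninth of the lines to kill all forms of degree about $d/3$.

Section \ref{basic} sets up the degenerations, and Section \ref{step}
contains the inductive step for problems of rank one. In Section \ref{aux} we
treat three auxiliary families, from which the theorems follow in Section
\ref{general}. We close with some applications and with the case of four
lines.

\section{Basic facts and notation}\label{basic}

The field $k$ is algebraically closed of characteristic zero. The following
two results are not used in the proof of Theorem \ref{main}.

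\begin{thm}[Hartshorne--Hirschowitz, \cite{HH}]\label{HH}
For all $s$ and $d\geq0$, the map $R_d\to H^0(\OO_Y(d))$ has maximal rank.
\end{thm}

\begin{thm}[Id\`a, \cite{Ida}]\label{Ida}
If $s\neq4$, the map $R_1\otimes I_d\to I_{d+1}$ has maximal rank for all
$d$.
\end{thm}

We have not been able to consult the original of \cite{Ida}; our account of
that paper refers to its main theorem as just stated.

We use semicontinuity in the following form. Suppose that a linear system
depends on parameters, and give them values in $k((\ep))$. The solutions with
entries in $k[[\ep]]$ reduce modulo $\ep$ to a $k$-vector space, whose
dimension is at least that of the space of solutions for generic parameters.
So any conditions satisfied by these reductions give an upper bound for the
generic dimension.

Let $B_d$ be the space of forms of degree $d$ in $v_0,v_1$, and let $u$ be an
affine coordinate on $\PP^1$.

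\begin{defn}
A \emph{row} of degree $d$ and twist $e$ is a subsheaf
$V\subset B_d\otimes\OO_{\PP^1}(d+e)$ of finite colength. Its sections are
polynomials $F(u)$ of degree at most $d+e$ with coefficients in $B_d$. Write
\[V\simeq\bigoplus_{i=1}^{d+1}\OO(a_i-1),\qquad a_1\geq\dots\geq a_{d+1},\]
so that $\chi(V)=\sum a_i$ and $h^0(V)=\sum a_i^+$. The row is
\emph{balanced} if $a_1-a_{d+1}\leq1$. In that case $h^0(V)=\chi(V)^+$.
\end{defn}

A condition $F(u_0)\in K$, where $K\subset B_d$ is a subspace, defines a
smaller row. Such conditions will always be imposed at distinct points, at
which $V$ agrees with the ambient bundle. The condition $F(u_0)=0$ replaces
$V$ by a copy of $V(-1)$.

\begin{lem}\label{points}
Let $V$ be a row of degree $d$.
\begin{itemize}
\item[(i)] If $p\in B_g$ is generic and $g\leq d+1$, the condition
$p\mid F(u_0)$ lowers each of $a_1,\dots,a_g$ by one and leaves the other
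$a_i$ unchanged. In particular it preserves balancedness.
\item[(ii)] If $d\geq1$ and $p_1,\dots,p_f\in B_2$ are generic, the sections
with $p_i\mid F(w_i)$ for $1\le i\le f$ form a space of dimension at most
\[\max\{0,\ h^0(V)-2f,\ a_1-f\}.\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The fibres at $u_0$ of the first $g$ summands span a $g$-dimensional
space of binary forms. On it $g$ generic points impose independent
conditions, so it is a complement of $pB_{d-g}$. The other summands have
smaller or equal degree. After an automorphism of $V$ we may therefore assume
that their fibres span $pB_{d-g}$, and (i) follows.

(ii) We use induction on $f$, the case $f=0$ being clear. If $a_2\leq0$, then
(i) gives the dimension $(a_1-f)^+$. If $a_2>0$, the first condition lowers
$h^0$ by $2$ and replaces $a_1$ by $\max\{a_1-1,a_3\}$. Induction concludes
unless $a_1=a_2=a_3$. In that case the term $a_1-f+1$ given by induction is
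either at most $0$, or at most $3a_1-2f\leq h^0(V)-2f$.
\end{proof}

\begin{defn}
A \emph{ladder} is a sequence of rows $V_{d_0},V_{d_0+2},\dots,V_m$ of the
same twist, with $V_d$ of degree $d$. A \emph{section} of it is a sequence
$F=(F_d)$ with $F_d\in H^0(V_d)$. The \emph{full ladder} $\LL(m,e)$ has the
rows $B_d\otimes\OO(d+e)$ for $0\leq d\leq m$, $d\equiv m\pmod 2$.

A \emph{line} is a pair $(u_0,q)\in k\times B_2$. It imposes the condition
\[\sum_d q^{(m-d)/2}F_d(u_0)=0\quad\text{in }B_m .\]
The line is \emph{null} if $q=0$; its condition is then $F_m(u_0)=0$.

A \emph{triple} consists of three sections $F^0,F^1,F^2$ such that
\[F^0_m+uF^1_m+u^2F^2_m=0.\]
A condition on a triple is imposed on each of the three sections.
\end{defn}

\begin{prop}\label{cone}
For $m\geq1$, the number $h^0(T(m-2)\otimes\II_Y)$ is at most the dimension
of the space of triples on $\LL(m,0)$ satisfying $s$ generic lines.
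\end{prop}

\begin{proof}
Let $X=\left(\begin{smallmatrix}x_0&x_1\\x_2&x_3\end{smallmatrix}\right)$ and
$Q=\det X$. Parametrize the quadric $Q=0$ by $(v_0,v_1,uv_0,uv_1)$. By the
Euler sequence, a section $\xi$ of $T(m-2)$ is a $2\times2$ matrix $\Xi$ of
forms of degree $m-1$, taken modulo multiples of $X$. Put
$Z=\Xi\cdot\operatorname{adj}X$ and
\[\Phi^0=Z_{21},\qquad \Phi^1=Z_{22}-Z_{11},\qquad \Phi^2=-Z_{12}.\]
These forms of degree $m$ depend only on $\xi$, and they vanish wherever
$\xi$ does. If they are all zero, then $Z$ is scalar, so $\Xi$ is
proportional to $X$ off the quadric, and $\xi=0$. On the quadric,
$\operatorname{adj}X$ kills the column $(1,u)^t$. Hence so does $Z$, and
$\Phi^0+u\Phi^1+u^2\Phi^2=0$ there. It is thus enough to bound the space of
elements of $I_m^3$ satisfying this last relation.

Restriction to the quadric maps $R_d$ onto $H^0(B_d\otimes\OO(d))$, with
kernel $QR_{d-2}$. Let $\sigma_d$ be a linear section of this map. Over
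$k((\ep))$, a form of degree $m$ is uniquely written as
\[\Phi=\sum_d(Q/\ep)^{(m-d)/2}\sigma_d(F_d),\]
and its restriction to the quadric is $F_m$. Given $(u_0,q)$, write
$q=v_0l_1-v_1l_0$ with $l_i\in B_1$, and consider the line of $\PP^3$
parametrized by
\[(v_0,\ v_1,\ u_0v_0+\ep l_0,\ u_0v_1+\ep l_1).\]
On it $Q=\ep q$. So the vanishing of $\Phi$ on this line reduces modulo $\ep$
to the condition imposed by $(u_0,q)$.
\end{proof}

We need two degenerations of lines. Below, ``may be replaced by'' means that
the new conditions give an upper bound for the generic dimension of the space
of solutions. Both lemmata apply to sections and to triples alike.

\begin{lem}\label{cut}
Let $b<m$ be the degree of a row of a ladder. Each of a collection of generic
lines may be replaced, simultaneously, by any one of the following conditions
\emph{at level $b$}:
\begin{itemize}
\item a \emph{low} line: $\sum_{d\leq b}q^{(b-d)/2}F_d(u_0)=0$, and
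$q\mid F_d(u_0)$ for $d>b$;
\item a \emph{middle} line: $F_b(u_0)=0$, and $q\mid F_d(u_0)$ for $d>b$;
\item a \emph{high} line: $\sum_{d\geq b}q^{(m-d)/2}F_d(u_0)=0$.
\end{itemize}
Here $q\neq0$. Null lines, if present, are unchanged.
\end{lem}

\begin{proof}
Substitute $\ep^{b-d}F_d$ for $F_d$ when $d\leq b$. In the three cases
replace $q$ by $q/\ep^2$, $q/\ep$ and $q$ respectively. After multiplication
by a power of $\ep$, the equation of the line reads
\[\sum_d\ep^{w_d}q^{(m-d)/2}F_d(u_0)=0,\]
with $w_d$ equal to $(d-b)^+$, $|d-b|/2$ and $(b-d)^+$ respectively. Setting
$\ep=0$ gives the three equations of the statement.

In the first two cases $w_d$ is strictly increasing for $d\geq b$. Fix $d>b$.
The sum of the terms of index at least $d$ is divisible by $q^{(m-d)/2+1}$,
because all the other terms are. Divide this sum by $\ep^{w_d}$ and set
$\ep=0$. We get $q\mid F_d(u_0)$.
\end{proof}

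\begin{lem}\label{comb}
Let $b<m$ be the lowest degree in a ladder, and let $c\geq1$. Then $c$
generic middle lines at level $b$ and one generic line may be replaced by a
\emph{comb}, that is, by the conditions
\begin{gather*}
F_b=(u-u_0)^c\widetilde F\ \text{ with }\ p\mid\widetilde F(u_0),\qquad
F_{b+2}(u_0)=0,\\
pq\mid F_d(u_0)\ \text{ for }d>b+2,
\end{gather*}
where $p\in B_{2c}$ and $q\in B_2$ are generic. Other conditions are
unchanged.
\end{lem}

\begin{proof}
Write $p=p_1\cdots p_c$ with $p_i\in B_2$, and let $\eta=\ep^{2c-1}$. Take
the middle lines $(u_0+i\ep^2,p_i)$ and the line $(u_0,q/\eta)$. A solution
over $k[[\ep]]$ has $F_b=\prod_i(u-u_0-i\ep^2)\widetilde F$, so that
$F_b(u_0)=\pm c!\,\ep^{2c}\widetilde F(u_0)$. It also satisfies
\[\sum_{d\geq b}\eta^{(d-b)/2}q^{(m-d)/2}F_d(u_0)=0 .\]
Dividing by $\eta$, we get $F_{b+2}(u_0)=0$ modulo $\ep$.

Now evaluate the equation at a root of $p_i$. There $F_d(u_0)$ is divisible
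by $\ep^2$ for $d>b$, so all terms but the first are divisible by
$\ep^{2c+1}$. Hence $\widetilde F(u_0)$ vanishes at this root modulo $\ep$.
Finally, for $d>b$ the reduction of $F_d(u_0)$ is divisible by each $p_i$,
and it is divisible by $q$ as in Lemma \ref{cut}.
\end{proof}

\section{The inductive step}\label{step}

The lower rows of a ladder will impose on the next row a linear condition of
which we know only the dimension. The following lemma says that enough
generic pairs of points make up for this.

\begin{lem}\label{row}
Let $V$ be a balanced row of rank $N\geq3$. Let $\ell,f,\rho\geq0$, and put
$\nu=\chi(V)-N\ell$. Fix points $u_1,\dots,u_\ell,w_1,\dots,w_f$ and any
subspace $K\subset B_{N-1}^{\ell}$ with $\dim K\leq\rho$. For generic
$\lambda_j\in k^*$ and $p_i\in B_2$, let $h$ be the dimension of the space of
$F\in H^0(V)$ such that
\[(\lambda_jF(u_j))_j\in K\qquad\text{and}\qquad p_i\mid F(w_i)
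\quad(1\leq i\leq f).\]
Then
\begin{itemize}
\item[(i)] $h\leq(\nu+N\ell-2f)^+$;
\item[(ii)] $h\leq\max\{0,\ \nu^++\rho-2f,\ \lceil\nu/N\rceil+\ell-f\}$;
\item[(iii)] $h\leq(\nu+\rho-2f)^+$, provided that
\begin{equation}\label{star}
\rho\leq2f,\qquad \ell\leq f,\qquad 2\ell\leq\rho+(N-2)(f-\ell).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(i) Forget $K$ and apply Lemma \ref{points}(i).

(ii) The closure of the $(k^*)^\ell$-orbit of $K$ in the Grassmannian
contains a fixed point $K_1\oplus\dots\oplus K_\ell$. By semicontinuity we
may replace $K$ by it. The conditions $F(u_j)\in K_j$ define a row
$V'\subset V$, which does not depend on the $p_i$. It contains the balanced
row $V(-\ell)$ with colength at most $\rho$. Therefore
\[h^0(V')\leq\nu^++\rho,\qquad a_1(V')\leq a_1(V)=\lceil\nu/N\rceil+\ell,\]
and Lemma \ref{points}(ii) applies.

(iii) Since $\rho\leq 2f$, the second term in (ii) is at most
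$(\nu+\rho-2f)^+$. Put $\kappa=\lceil\nu/N\rceil$ and suppose that the third
term is positive, that is, $\kappa-1\geq f-\ell$. From
$\nu\geq N(\kappa-1)+1$ we get
\begin{align*}
(\nu+\rho-2f)-(\kappa+\ell-f)&\geq(N-1)(\kappa-1)+\rho-\ell-f\\
&\geq(N-2)(f-\ell)+\rho-2\ell\geq0.\qedhere
\end{align*}
\end{proof}

Fix a ladder and an integer $n\geq0$, its \emph{offset}. In the applications
$n$ is the number of lines already used in constructing the ladder. For
$n\leq y\leq z$, let $h_d(y,z)$ be the dimension of the space of sections of
the ladder formed by the rows of degree at most $d$ which satisfy $y-n$
generic lines and $z-y$ generic null lines. By semicontinuity
$h_d(z,z)\leq h_d(y,z)$. In the next two lemmata the sections of the lowest
row may be restricted to any fixed subspace.

\begin{lem}\label{link}
Let $V_{d+2}$ be balanced and let $n\leq y\leq x\leq y'$. Suppose that
\[h_d(y,x)\leq\rho,\qquad h_d(y,y')=0,\]
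and that \eqref{star} holds with $f=x-y$, $\ell=y'-x$, $N=d+3$. Then, for all
$z\geq y'$,
\[h_{d+2}(y',z)\leq\big((d+1)x+\rho+\chi(V_{d+2})+2n-(d+3)z\big)^+ .\]
\end{lem}

\begin{proof}
Apply Lemma \ref{cut} at level $d$, with $y-n$ low lines, $f$ middle lines
$(w_i,p_i)$ and $\ell$ high lines $(u_j,-q_j/\lambda_j)$. On the rows of
degree at most $d$, the low and middle lines cut out a space $W$ of dimension
$h_d(y,x)\leq\rho$. This space does not depend on the $p_i$. The high lines
impose
\[\lambda_jF_{d+2}(u_j)=q_jF_d(u_j).\]
Since $h_d(y,y')=0$, a solution is determined by $F_{d+2}$.

Let $V\subset V_{d+2}$ be the balanced row defined by the low lines and the
$z-y'$ null lines, and let $K=\{(q_jF_d(u_j))_j: F\in W\}$. Then $F_{d+2}$
satisfies the conditions of Lemma \ref{row}, with
\[\nu=\chi(V_{d+2})-2(y-n)-(d+3)(z-x).\]
Part (iii) of that lemma gives the bound.
\end{proof}

Consider the statement
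\[S(d,H,y):\qquad h_d(y,z)\leq(H-(d+1)z)^+\quad\text{for all }z\geq y,\]
and call $E=H-(d+1)y$ its \emph{excess}. If the lowest row $V_d$ is balanced,
then
\begin{equation}\label{start}
S\big(d,\ \chi(V_d)+(d+1)n,\ n\big)\quad\text{holds.}
\end{equation}
Write $E=f(d+1)+\rho$ with $0\leq\rho\leq d$. We say that $E$ is
\emph{admissible} if $\rho\leq2f$ and $(f,\rho)\neq(1,1)$. An admissible
excess is nonnegative.

\begin{lem}\label{induction}
Suppose that $S(d,H,y)$ holds with admissible excess. Then
\begin{itemize}
\item[(i)] $h_d(z,z)\leq(H-(d+1)z)^+$ for all $z\geq n$;
\item[(ii)] if $V_{d+2}$ is balanced, then
$S\big(d+2,\ H+\chi(V_{d+2})+2n,\ \lceil H/(d+1)\rceil\big)$ holds.
\end{itemize}
\end{lem}

\begin{proof}
(i) This is clear for $z\geq y$. For $z<y$, use that $E\geq0$ and that a line
imposes at most $d+1$ conditions.

(ii) Apply Lemma \ref{link} with $x=\lfloor H/(d+1)\rfloor$ and
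$y'=\lceil H/(d+1)\rceil$. If $\rho=0$ then $\ell=0$; otherwise $\ell=1$. In
both cases admissibility gives \eqref{star}.
\end{proof}

\begin{lem}\label{numerics}
Let $d\geq2$, let $H'$ be an integer, and put
\[E=H'+(d+1)(d+1+e)-(d+1)\lceil H'/(d-1)\rceil .\]
Then $E$ is admissible in degree $d$ in each of the following cases:
\begin{itemize}
\item[(i)] $e=0$ and $H'\leq\binom{d+1}{3}$;
\item[(ii)] $e=2$ and $H'\leq(d-1)(d+1)(d+3)/6$;
\item[(iii)] $e=-1$, $H'\leq\binom{d+1}{3}$ and $d\neq2,3,5,7$.
\end{itemize}
\end{lem}

\begin{proof}
Rounding up adds at most $(d-2)/(d-1)$, so
\[E>(d+1)(d+1+e)-\frac{2H'}{d-1}-d .\]
Hence $E>(2d^2+2d+3)/3$ in (i) and (ii), and $E>(2d^2-d)/3$ in (iii).

An integer which is not admissible either equals $d+2$, or is at most
$(d+1)\lfloor(d-1)/2\rfloor+d$. The last number is $(d^2+2d-1)/2$ for odd
$d$, and $(d^2+d-2)/2$ for even $d$. The first lower bound excludes these
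values for all $d\geq2$. The second excludes $d+2$ when $d\geq3$. It excludes
the other values when $d$ is even, since $(d-2)(d-3)\geq0$, and when $d\geq9$
is odd, since $d^2-8d+3\geq0$.
\end{proof}

\begin{prop}\label{base}
If $b\geq0$ and $b\not\equiv2\pmod3$, then no nonzero section of $\LL(b,0)$
satisfies $(b+2)(b+3)/6$ generic lines.
\end{prop}

\begin{proof}
Take offset $0$. By \eqref{start} we have $S(0,1,0)$ or $S(1,4,0)$, with
admissible excess. Lemmata \ref{induction} and \ref{numerics}(i) now give
$h_b(z,z)\leq\big(\binom{b+3}{3}-(b+1)z\big)^+$.
\end{proof}

\section{Three auxiliary families}\label{aux}

We first pass from triples to sections. Given a ladder $\LL$ with rows $V_d$
and top degree $m$, let $\LL'$ be the ladder with rows $V_d(-1)$, $d\leq m$.
Let $\LL''$ be the ladder with rows $V_d(2)$, $d\leq m-2$, in whose lowest
row we allow only the sections in $H^0(\OO(2))\cdot H^0(V_d)$.

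\begin{lem}\label{split}
Impose the same generic lines on $\LL$, $\LL'$ and $\LL''$. If $h'$ and $h''$
are the dimensions of the resulting spaces of sections of $\LL'$ and $\LL''$,
then the space of triples on $\LL$ has dimension at most $2h'+h''$.
\end{lem}

\begin{proof}
For a triple put $G=F^0+uF^1+u^2F^2$. Then $G$ satisfies the equations of the
lines, and $G_m=0$. After dividing each equation by its $q$, we see that $G$
is a solution on $\LL''$. If $G=0$, the exact sequence
$0\to\OO(-1)^2\to\OO^3\to\OO(2)\to0$ shows that
\[(F^0,F^1,F^2)=(uA,\ uA'-A,\ -A')\]
for sections $A,A'$ of $\LL'$. Both $A'=-F^2$ and $A=-F^1-uF^2$ satisfy the
equations of the lines.
\end{proof}

Starting from $\LL(m,0)$, we now use $n$ of the $s$ lines in one of the
following ways. We assume $b\equiv m\pmod2$ and $m\geq b+4$.

\begin{itemize}
\item Type $A(b)$, where $b\geq1$ and $b\not\equiv2\pmod3$. Take
$n=(b+2)(b+3)/6$ low lines at level $b$. Put $t=0$.
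\item Type $B(c)$, where $c\geq1$ and $b=3c-1$. Take $c(3c-1)/2$ low lines at
level $b-2$, and then $2c$ middle lines at level $b$. Put $t=c$.
\item Type $C(c)$, where $c\geq1$ and $b=3c-1$. Take $c(3c-1)/2$ low lines at
level $b-2$, and then $c-1$ middle lines at level $b$ and one comb, made of
$c+1$ lines. Put $t=2c$.
\end{itemize}

At each use of Lemma \ref{cut} all the other lines are taken to be high. By
Proposition \ref{base}, the low lines force $F_d=0$ at their level and below.
We discard those rows, after which the high lines are ordinary lines again.
The remaining conditions of the low lines, the middle lines and the comb each
involve a single row. So we obtain a ladder $\LL$, whose rows are balanced by
Lemma \ref{points}(i), together with $s-n$ generic lines. We give $\LL'$ and
$\LL''$ the offset $n$.

For $d\geq b+2$ we have
\begin{equation}\label{chi}
\chi(V_d(e))+2n=(d+1)(d+1+e),
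\end{equation}
except in type $C$ for $d=b+2$, where the left side is smaller by
$(b+3)-2(c+1)=c$. In type $A$ the lowest row is $V_{b+2}$. In types $B$ and
$C$ we have
\[n=\frac{3c(c+1)}2,\qquad\binom{b+3}{3}=(b+1)n+c,\]
and the lowest row is $V_b$. Its Euler characteristic is
$9c^2-c(3c-1)-6c^2=c$ in type $B$, and $9c^2-c(3c-1)-3c(2c-1)-2c=2c$ in type
$C$. Hence
\begin{equation}\label{Vb}
V_b\simeq\OO^t\oplus\OO(-1)^{b+1-t}.
\end{equation}
So $V_b(-1)$ has no sections, and we drop it from $\LL'$. The space $U$ of
sections allowed in the lowest row of $\LL''$ is $H^0(\OO(2)^t)$. It has
dimension $3t$, and an element of $U$ vanishing at three generic points is
zero.

In all three types put $\Delta=(b+1)(b+3)/2-2t$ and
\begin{align*}
H'_d&=\frac{(d+1)(d+3)(2d+1)}{12}+\frac\Delta2,\\
H''_d&=\frac{(d+1)(d+3)(d+5)}{6}-\Delta .
\end{align*}
Then $H'_b=\binom{b+3}3-t$ and $H''_b=\binom{b+3}3+2t$, and
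\[H'_d-H'_{d-2}=d(d+1),\qquad H''_d-H''_{d-2}=(d+1)(d+3).\]

\begin{lem}\label{first}
For $\LL'$ we have $h_m(s,s)\leq(H'_m-(m+1)s)^+$ for all $s\geq n$.
\end{lem}

\begin{proof}
We have $H'_b=(b+1)n$ in types $A$ and $B$, and $H'_b=(b+1)n-c$ in type $C$.
So $n=\lceil H'_b/(b+1)\rceil$, and \eqref{start} and \eqref{chi} give
$S(b+2,H'_{b+2},n)$. By Lemma \ref{induction} it suffices to check that
\[E_d=H'_d-(d+1)\lceil H'_{d-2}/(d-1)\rceil\]
is admissible for $d\geq b+2\geq3$. Since $H'_{d-2}\leq\binom{d+1}3$, Lemma
\ref{numerics}(iii) leaves only $d=3,5,7$. The values which occur are
\[
\begin{array}{c|cccc}
&A(1)&A(3)&B(2)&C(2)\\ \hline
E_3&8&&&\\
E_5&22&20&&\\
E_7&38&34&38&36
\end{array}
\]
and they are all admissible.
\end{proof}

\begin{lem}\label{second}
In types $B$ and $C$ assume $m\geq b+6$. Put $\theta=2$ in type $C$, and
$\theta=0$ otherwise. For $\LL''$ we have
\[h_{m-2}(s,s)\leq(H''_{m-2}+\theta-(m-1)s)^+\quad\text{for all }s\geq n.\]
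\end{lem}

\begin{proof}
Since $\Delta\geq\theta$, Lemma \ref{numerics}(ii) applies to
$H''_{d-2}+\theta$. In type $A$ we have $H''_b=(b+1)n$, and \eqref{start}
gives $S(b+2,H''_{b+2},n)$. Lemma \ref{induction} then concludes.

In the other types we treat the first two steps separately. Put $N=3c+2$,
$y=n+3$ and $x=n+2c+4$. A direct computation gives
\[H''_{b+2}=Nx+2t .\]
We bound $h_{b+2}(y,x+i)$ for $i\geq0$. Write the three generic lines as
$(u_j,-q_j/\lambda_j)$. They impose
$\lambda_jG_{b+2}(u_j)=q_jG_b(u_j)$, where $G_b\in U$. So a solution is
determined by $G_{b+2}$. The space
\[K=\{(q_jG_b(u_j))_j:G_b\in U\}\]
has dimension $3t$, and it does not depend on the quadratic forms of the
middle lines.

Let $V\subset B_{b+2}\otimes\OO(b+4)$ be the balanced row defined by the low
lines, the comb if there is one, and the $x+i-y$ null lines. We apply Lemma
\ref{row} to $V$ and $K$, with $\ell=3$ and $\rho=3t$, and with the middle
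lines as the $(w_i,p_i)$. Note that the low lines lower $\chi$ by
$c(3c-1)=(c-1)N+2$.

\medskip
{\it Case 1}: type $B$. Here $f=2c$ and $\nu=(1-i)N-2$. Lemma \ref{row}(ii)
gives
\begin{align*}
h_{b+2}(y,x)&\leq\max\{2c,\ 4-2c\}=2c,\\
h_{b+2}(y,x+2)&\leq\max\{0,\ -c,\ 2-2c\}=0 .
\end{align*}

{\it Case 2}: type $C$. Here $f=c-1$ and $\nu=-iN-2$. Parts (ii) and (i) of
Lemma \ref{row} give, respectively,
\[h_{b+2}(y,x)\leq\max\{4c+2,\ 4-c\}=4c+2,\qquad h_{b+2}(y,x+3)=0 .\]

We now apply Lemma \ref{link} with $d=b+2$ and $f=x-y=2c+1$. We take
$(\rho,\ell)=(2c,2)$ in Case 1, and $(\rho,\ell)=(4c+2,3)$ in Case 2. In both
cases \eqref{star} holds and $\rho=2t+\theta$. We obtain
$S(b+4,H''_{b+4}+\theta,x+\ell)$. Its excess is
\[(3c+4)(2c+5-\ell)+\rho-4\geq(3c+4)(2c+2),\]
which is admissible because $2(2c+2)\geq b+4$. Lemmata \ref{induction} and
\ref{numerics}(ii) finish the proof.
\end{proof}

\section{The general case}\label{general}

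\begin{thm}\label{main}
Let $Y\subset\PP^3$ be the union of $s$ generic lines. For every $m\geq1$,
\[h^0(T(m-2)\otimes\II_Y)=\left(\frac{m(m+1)(m+3)}2-s(3m+1)\right)^+ .\]
Equivalently, $H^0(T(m-2))\to H^0(T(m-2)|_Y)$ has maximal rank.
\end{thm}

\begin{proof}
We have $h^0(T(m-2))=m(m+1)(m+3)/2$, and $T(m-2)$ restricts to a line as
$\OO(m)\oplus\OO(m-1)^2$. So the two statements are equivalent, and the left
side, which we call $h(s)$, is at least the right side. It suffices to find
$s_0$ such that the map is surjective for $s_0$ lines and injective for
$s_0+1$ lines.

\medskip
{\it Case 1}: $m\geq7$. For a type as in Section \ref{aux}, put
\[\chi'(s)=H'_m-(m+1)s,\qquad\chi''(s)=H''_{m-2}-(m-1)s .\]
Then $2\chi'(s)+\chi''(s)=m(m+1)(m+3)/2-s(3m+1)$. By Proposition \ref{cone}
and the lemmata of Section \ref{aux},
\begin{equation}\label{bound}
h(s)\leq2\chi'(s)^++(\chi''(s)+\theta)^+ .
\end{equation}
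Write $m=9j+r$ with $0\leq r\leq8$, and put
$s_0=j(27j+6r+11)/2+\sigma$. We choose $\sigma$ and the type from the
following table. Its last two columns are obtained by substitution.
\[
\begin{array}{c|c|c|c|c}
r&\sigma&\text{type}&\chi'(s_0)&\chi''(s_0)\\ \hline
0&0&A(3j-2)&2j&4j\\
1&1&B(j)&0&2j\\
2&2&A(3j-2)&0&5j+1\\
3&3&B(j)&4j+2&9j+2\\
4&5&A(3j)&4j+2&3j+1\\
5&7&A(3j+1)&6j+4&2j\\
6&9&A(3j)&8j+6&10j+6\\
7&12&A(3j+1)&7j+6&6j+4\\
8&15&B(j+1)&8j+8&7j+5
\end{array}
\]
Since $j\geq1$ when $r\leq6$, all these types are defined. They satisfy
$b\equiv m\pmod 2$ and $m\geq b+6$, and $n\leq(b+2)(b+3)/6\leq s_0$.

The entries are nonnegative, so \eqref{bound} gives surjectivity for $s_0$
lines. If $r\neq6$, then $\chi'(s_0)\leq m+1$ and $\chi''(s_0)\leq m-1$, so
\eqref{bound} also gives $h(s_0+1)=0$. If $r=6$, we use type $C(j+1)$ for
$s_0+1$ lines. It satisfies the same three conditions, and
\[\chi'(s_0+1)=0,\qquad\chi''(s_0+1)=-(j+1)\leq-2 .\]
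Again $h(s_0+1)=0$.

\medskip
{\it Case 2}: $m\leq6$. We apply Lemma \ref{split} to the full ladder, and
then Lemma \ref{induction} with offset $0$. The successive pairs $(H,E)$ are
\[
\begin{array}{c|ccccccc}
d&0&1&2&3&4&5&6\\ \hline
\LL'&(0,0)&(2,2)&(6,6)&(14,10)&(26,16)&(44,20)&(68,26)\\
\LL''&(3,3)&(8,8)&(18,9)&(32,16)&(53,23)&&
\end{array}
\]
and every excess is admissible. So \eqref{bound} holds with $\theta=0$ and
with these values of $H$ in place of $H'_d$ and $H''_d$. (For $m=1$ the
ladder $\LL''$ is empty, and $\chi''=0$.) For $m=1,\dots,6$ take
$s_0=1,2,3,5,7,9$. The pairs $(\chi'(s_0),\chi''(s_0))$ are
\[(0,0),\quad(0,1),\quad(2,2),\quad(1,3),\quad(2,4),\quad(5,8).\]
As in Case 1, this proves everything except injectivity for $m=6$ and $s=10$.

\medskip
{\it Case 3}: $m=6$ and $s=10$. We use type $C(1)$, for which $n=3$ and
$H'_6=70$. By Lemma \ref{first} there are no nonzero solutions on $\LL'$. It
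remains to show that seven suitable lines leave no nonzero section
$(G_2,G_4)$ of $\LL''$.

Let $(u_1,p_0)$ be the low line, and let $u_0$ and $p\in B_2$ be the data of
the comb. A section of $V_2$ is $(u-u_0)\widetilde F$, where $\widetilde F$
has degree at most $1$ in $u$, $\widetilde F(u_1)\in\langle p_0\rangle$ and
$\widetilde F(u_0)\in\langle p\rangle$. Hence $G_2\in U$ takes its values in
the pencil $P=\langle p_0,p\rangle$.

Take four of the lines to be null. Then $G_4$ vanishes at these four points
and at $u_0$. Dividing by the corresponding quintic in $u$, we get
$\widetilde G$ of degree at most $1$ in $u$, with $p_0\mid\widetilde G(u_1)$.
For the other three lines $(w_i,q_i)$, choose $q_1\notin P$, $q_2=p_0-q_1$
and $q_3=p$. These form a basis of $B_2$. We have $\widetilde G(w_i)=q_ik_i$
with $k_i\in P$, and these three values satisfy a linear relation with
nonzero coefficients. Since $p_0$ and $p$ are coprime, the kernel of
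$B_2\otimes P\to B_4$ is spanned by
\[p_0\otimes p-p\otimes p_0=q_1\otimes p+q_2\otimes p-q_3\otimes p_0 .\]
So, if $\widetilde G\neq0$, then $\widetilde G(w_1)$ and $\widetilde G(w_3)$
are nonzero multiples of $q_1p$ and $p_0p$. As $u_1\neq w_3$ and
$p_0\nmid q_1p$, this contradicts $p_0\mid\widetilde G(u_1)$. Hence $G_4=0$.
Then $G_2\in U$ vanishes at $w_1,w_2,w_3$, so $G_2=0$.
\end{proof}

\begin{thm}\label{resolution}
For every $s\neq4$, the minimal free resolution of the ideal of $s$ generic
lines in $\PP^3$ is \eqref{res}.
\end{thm}

\begin{proof}
Put $\beta_{i,d}=\dim\operatorname{Tor}_i(I,k)_d$. By Theorem \ref{HH}, the
ideal $I$ begins in degree $\alpha$, and $H^1(\II_Y(\alpha))=0$. Also
$H^2(\II_Y(\alpha-1))=H^1(\OO_Y(\alpha-1))=0$ and $H^3(\II_Y(\alpha-2))=0$.
So $I$ is $(\alpha+1)$-regular. Being saturated, it has projective dimension
at most $2$. Thus $\beta_{i,d}=0$ unless $i\leq2$ and
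$d-i\in\{\alpha,\alpha+1\}$. Theorem \ref{HH} also gives
\[(1-\tau)^4\sum_d\dim I_d\,\tau^d=
\tau^\alpha(\gamma_0-\gamma_1\tau+\gamma_2\tau^2+\gamma_3\tau^3).\]
Therefore $\beta_{0,\alpha}=\gamma_0$, $\beta_{2,\alpha+3}=\gamma_3$, and
\[\beta_{1,\alpha+1}-\beta_{0,\alpha+1}=\gamma_1,\qquad
\beta_{2,\alpha+2}-\beta_{1,\alpha+2}=\gamma_2 .\]
Since $I_{\alpha-1}=0$, the Koszul complex identifies
$\operatorname{Tor}_2(I,k)_{\alpha+2}$ with
\[\ker\big(\Lambda^2R_1\otimes I_\alpha\to R_1\otimes I_{\alpha+1}\big)
=H^0(\Omega^2(\alpha+2)\otimes\II_Y).\]
As $\Omega^2\simeq T(-4)$, Theorem \ref{main} with $m=\alpha$ gives
$\beta_{2,\alpha+2}=\gamma_2^+$, and so $\beta_{1,\alpha+2}=\gamma_2^-$. Up
to here $s$ is arbitrary. For $s\neq4$, Theorem \ref{Ida} gives
$\beta_{1,\alpha+1}=\gamma_1^+$ and $\beta_{0,\alpha+1}=\gamma_1^-$.
\end{proof}

\begin{ex}
For ten lines, the subject of Case 3 above, the resolution is
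\[0\to R(-9)^4\to R(-7)^{16}\oplus R(-8)\to R(-6)^{14}\to I\to0 .\]
\end{ex}

\section{Applications}

\noindent{\bf The Hartshorne--Rao module.} The dimensions of the graded
pieces of $M=\bigoplus_dH^1(\II_Y(d))$ are given by Theorem \ref{HH}, and the
Lefschetz properties of $M$ are studied in \cite{MNPT}. We can describe its
socle.

\begin{prop}
For every $s$, the socle of $M$ has dimension $\gamma_3$ in degree
$\alpha-1$, dimension $\gamma_2^+$ in degree $\alpha-2$, and is zero in all
other degrees.
\end{prop}

\begin{proof}
We have $M_d=0$ for $d\geq\alpha$, and $\dim M_{\alpha-1}=\gamma_3$. Let
$d\leq\alpha-2$, so that $I_{d+1}=0$. The Euler sequence tensored with
$\II_Y(d)$ identifies the kernel of $M_d\to M_{d+1}^4$ with
$H^0(T(d)\otimes\II_Y)$. For $d=\alpha-2$ apply Theorem \ref{main}. For
smaller $d$ this space lies in $\Lambda^2R_1\otimes I_{d+2}=0$.
\end{proof}

\medskip
\noindent{\bf 't Hooft bundles.} For $s\geq2$, the Serre construction gives
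rank two bundles $\mathcal E$ with $c_1=0$ and $c_2=s-1$, the 't Hooft
instantons, as extensions
\[0\to\OO(-1)\to\mathcal E\to\II_Y(1)\to0 .\]

\begin{prop}
If $s\geq2$ and $s\neq4$, the minimal free resolution of
$\bigoplus_dH^0(\mathcal E(d))$ is obtained by twisting \eqref{res} by $1$
and adding $R(-1)$ to the module of generators.
\end{prop}

\begin{proof}
This module is an extension of $I(1)$ by $R(-1)$, so the horseshoe lemma
gives a resolution of the stated form. Its relations have degree at least
$\alpha\geq2$, so it is minimal.
\end{proof}

\section{Final remarks}

Theorem \ref{main} has no exceptions. The exception in Theorem
\ref{resolution} comes from the generators, and we record it to complete the
list.

\begin{ex}
Let $s=4$, so that $\alpha=3$ and $(\gamma_0,\dots,\gamma_3)=(4,1,-4,2)$. The
lines have two common transversals, which lie on every cubic through $Y$.
Adding them gives a nodal curve $Z$ of degree $6$ and arithmetic genus $3$. A
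section of $\omega_Z(-1)$ vanishes on the four lines, where its degree is
$-1$. It then vanishes on the transversals, where its degree is $1$. So
$H^1(\OO_Z(1))=0$ and $h^0(\OO_Z(2))=10$. As $Z$ lies on no quadric, its
ideal is $3$-regular. Therefore $R_1I_3=(I_Z)_4$ has dimension $13$, while
$\dim I_4=15$. By the proof of Theorem \ref{resolution}, the resolution is
\[0\to R(-6)^2\to R(-4)^3\oplus R(-5)^4\to R(-3)^4\oplus R(-4)^2\to I\to0 ,\]
and it is not the expected one.
\end{ex}

Proposition \ref{cone} uses the identification of $\PP^3$ with the space of
$2\times2$ matrices. Our argument therefore does not extend as it stands to
lines in $\PP^n$ for $n\geq4$.

\begin{thebibliography}{MNPT}

\bibitem[AH]{AH} J. Alexander and A. Hirschowitz, \emph{An asymptotic
vanishing theorem for generic unions of multiple points}, Invent. Math.
\textbf{140} (2000), 303--325.

\bibitem[BG]{BG} E. Ballico and A.V. Geramita, \emph{The minimal free
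resolution of the ideal of $s$ general points in $\PP^3$}, Canad. Math. Soc.
Conf. Proc. \textbf{6} (1986), 1--10.

\bibitem[EPSW]{EPSW} D. Eisenbud, S. Popescu, F.-O. Schreyer and C. Walter,
\emph{Exterior algebra methods for the minimal resolution conjecture}, Duke
Math. J. \textbf{112} (2002), 379--395.

\bibitem[HH]{HH} R. Hartshorne and A. Hirschowitz, \emph{Droites en position
g\'en\'erale dans l'espace projectif}, Algebraic Geometry (La R\'abida,
1981), Lecture Notes in Math. \textbf{961}, Springer, 1982, 169--188.

\bibitem[HS]{HS} A. Hirschowitz and C. Simpson, \emph{La r\'esolution
minimale de l'id\'eal d'un arrangement g\'en\'eral d'un grand nombre de
points dans $\PP^n$}, Invent. Math. \textbf{126} (1996), 467--503.

\bibitem[Id]{Ida} M. Id\`a, \emph{On the homogeneous ideal of the generic
union of lines in $\PP^3$}, J. Reine Angew. Math. \textbf{403} (1990),
67--153.

\bibitem[La]{La} F. Lauze, \emph{Rang maximal pour $T_{\PP^n}$},
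arXiv:alg-geom/9506010.

\bibitem[Lo]{Lo} A. Lorenzini, \emph{The minimal resolution conjecture}, J.
Algebra \textbf{156} (1993), 5--35.

\bibitem[MNPT]{MNPT} J. Migliore, U. Nagel, C. Peterson and E. Teixeira
Turatti, \emph{Weak and strong Lefschetz properties for Hartshorne--Rao
modules of curves in $\PP^3$}, arXiv:2605.19434.

\bibitem[Ra]{Ra} O. Rahavandrainy, \emph{R\'esolution des fibr\'es
g\'en\'eraux stables de rang $2$ sur $\PP^3$ de classes de Chern $c_1=-1$,
$c_2=2p\geq6$: I}, Ann. Fac. Sci. Toulouse Math. \textbf{19} (2010),
231--267.

\bibitem[Ri]{Ri} J.A. Rice, \emph{Generic lines in projective space and the
Koszul property}, arXiv:2203.09648.

\end{thebibliography}

\end{document}
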